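\documentclass[12pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\chit}{\chi_q^{(t)}}

\begin{document}

\title{A Marked Quantum Walk Characteristic Polynomial\\
  Distinguishes All Strongly Regular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a strongly regular graph of order $n$. Mark $t$ vertices with
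distinct coin phases, and let $\chit(G,z)$ be the characteristic polynomial
of the resulting coined quantum walk, taken over all placements of the marks.
We prove that $\chit$ determines $G$ up to isomorphism with
$t=(\log n)^{O(1)}$ marks, whatever the order and parameters of $G$. For
prime order $p$, any $t\ge14\log_2^2p$ suffices. The marks are necessary: the
unmarked polynomial, recently claimed to be complete in prime order, fails at
$p=29$, and for $n=4^d$ some graphs need $\Omega(\log^2n)$ marks.

The argument has three parts. A determinant formula shows that $\chit$
records the multiset of $t$-vertex induced subgraphs. An $\ell$-adic moment
lemma recovers a graph from this multiset once its vertices can be told apart
by small subgraph counts modulo a small prime $\ell$. A growth argument then
supplies such counts. In particular, every strongly regular graph is
reconstructible from its induced subgraphs of polylogarithmic order.
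\end{abstract}

\section{Introduction}
\label{sec:intro}

The parameters of a strongly regular graph (SRG) fix its adjacency spectrum
but often not its isomorphism type. This makes SRGs the standard test for
invariants built from quantum walks. Emms, Hancock, Severini and
Wilson~\cite{EHSW} proposed the spectrum of the positive support of the cubed
walk operator; Godsil, Guo and Myklebust~\cite{GGM} found two SRGs on which it
fails. Douglas and Wang~\cite{DW} attached phases to a few vertices, and
Gamble et al.~\cite{Gamble} used two interacting walkers. The evidence that
these last two methods distinguish SRGs was computational.

Rold\'an~\cite{Roldan} recently stated that the characteristic polynomial
$\chi_q$ of the Grover walk distinguishes all SRGs of prime order and degree
at least $6$, and asked about composite orders and about graphs that are not
vertex-transitive. That statement is false, because $\chi_q$ depends only on
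the parameters (Remark~\ref{rem:29}). We show that it becomes true, in every
order, when the walk has polylogarithmically many marked vertices.

On SRGs the marked polynomial turns out to be equivalent to the
\emph{$t$-deck}, the multiset of isomorphism types of $t$-vertex induced
subgraphs. The best reconstruction theorem for SRGs known to us, by West and
Zhu~\cite{WZ}, uses the $(n-2)$-deck; for random graphs, logarithmic $t$
suffices~\cite{DPZ}. The closest work is that of Novotn\'y~\cite{Nov} and of
Dbouk, Germany, Mouawad and Najem~\cite{DGMN}, who proved that the
Weisfeiler--Leman dimension of SRGs is $\Theta(\log n)$ in the worst case. The
$t$-deck is only the list of \emph{initial} colors of the $t$-dimensional
algorithm, and a bound on the dimension gives no bound on it. For example, a
path has bounded dimension but is not determined by its
$\lfloor n/2\rfloor$-deck~\cite{SW}. Our result says that, for SRGs in
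polylogarithmic dimension, no refinement is needed at all.

\medskip
\noindent\textbf{Main result.}
Logarithms are to base $2$, and $\chit$ is given in
Definition~\ref{def:walk}.

\begin{theorem}[Main]\label{thm:main}
  There is an absolute constant $C$ with the following property. Let $G$ be a
  strongly regular graph of order $n$ and degree $k$, and assume one of:
  \begin{enumerate}[(i)]
    \item $t\ge(\log n)^C$;
    \item $n$ is prime and $t\ge14\log^2n$;
    \item $t\ge Cn\log^2n/\min(k,n-1-k)$.
  \end{enumerate}
  Then the $t$-deck determines $G$ among all graphs of order $n$, and for
  every regular graph $G'$ of order $n$ and positive degree,
  \[
    G\cong G'\quad\iff\quad\chit(G,z)=\chit(G',z).
  \]
\end{theorem}

\begin{theorem}[Sharpness]\label{thm:lower}
  Let $n=4^d$ with $d$ sufficiently large. There are at least $2^{d^2}$
  pairwise non-isomorphic strongly regular graphs of order $n$ and degree
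  $(n-\sqrt n)/2$ that have the same $t$-deck and the same $\chit$ for all
  $t\le(\log^2n)/240$.
\end{theorem}

\noindent So for edge density bounded away from $0$ and $1$, the worst-case
number of marks is $\Theta(\log^2n)$, the square of the Weisfeiler--Leman
bound.

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:formula} relates
$\chit$ to the deck. Section~\ref{sec:recovery} gives two criteria for
reconstruction, and Section~\ref{sec:rank} verifies the second for sparse
SRGs. Theorems~\ref{thm:main} and~\ref{thm:lower} are proved in
Sections~\ref{sec:proof} and~\ref{sec:lower}.

\section{Preliminaries}
\label{sec:prelim}

A graph has vertex set $V$, order $n$ and adjacency matrix $A$; if it is
$k$-regular we put $P=A/k$. Open and closed neighborhoods are $N(v)$ and
$N[v]$, and $e(X)$ is the number of ordered adjacent pairs in $X$. Vectors are
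multiplied entrywise, $e_u$ is a standard basis vector, and $\avg f$ is the
mean entry of $f$. \emph{Polylogarithmic} means at most $(\log n)^c$ for an
absolute constant $c$. All implied constants are absolute.

\subsection{Strongly regular graphs}

A graph that is neither complete nor edgeless is \emph{strongly regular} with
parameters $(n,k,\lambda,\mu)$ if $A^2=kI+\lambda A+\mu(J-I-A)$. The following
facts are standard~\cite{BvM}. A regular graph cospectral with an SRG is an SRG
with the same parameters. An SRG is \emph{primitive} if it and its complement
are connected. Imprimitive SRGs have composite order and are determined by
their parameters. Sufficiently large triangular and square lattice graphs are
also determined by their parameters. A primitive SRG has two eigenvalues
$\theta>0$ and $-m<-1$ on $\one^\perp$, with $\theta<k$, $k+m<n$ and
\begin{equation}\label{eq:params}
\begin{gathered}
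  k=\mu+\theta m,\qquad \lambda=\mu+\theta-m,\\
  \mu(n-k-1)=k(k-\lambda-1),\qquad n\mu=(k-\theta)(k+m).
\end{gathered}
\end{equation}
These eigenvalues are integers unless $G$ is a \emph{conference graph}, with
parameters $(n,\frac{n-1}2,\frac{n-5}4,\frac{n-1}4)$. By the last identity,
every SRG of prime order is a conference graph. We use the following theorem
of Koolen, Lv, Markowsky and Park, in the form stated
in~\cite[Theorem~4.1]{Nov}.

\begin{theorem}[\cite{KLMP}]\label{thm:klmp}
  A primitive SRG with integral least eigenvalue $-m$ and $\lambda>3m\mu$ is
  the point graph of a net with $m$ parallel classes or the block graph of a
  Steiner $2$-design with block size $m$.
\end{theorem}

\subsection{Decks and patterns}

The \emph{type} of a tuple of vertices records which entries are equal and
which are adjacent. By double counting, $n$ and the $t$-deck determine the
number of tuples of each type of length at most $t$. For $t>n$, the $t$-deck
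and $\chit$ mean those for $t=n$.

\begin{definition}
  A \emph{pattern} of degree $s$ with $b$ pins is a real function $F$ on the
  types of $(b+1+s)$-tuples. It is \emph{integral} if its values are integers.
  Its \emph{evaluation} at the pins $x\in V^b$ is the vector
  \[
    F_{G,x}(v)=\sum_{w\in V^s}F\bigl(\mathrm{type}(x,v,w)\bigr),\qquad v\in V.
  \]
  These vectors form a space $\cP_s(x)\subseteq\R^V$.
\end{definition}

The space $\cP_0(x)$ contains $\one$, $e_{x_i}$ and $Ae_{x_i}$. We have
$\cP_s\subseteq\cP_{s+1}$, $A\cP_s\subseteq\cP_{s+1}$ and
$\cP_s\cP_{s'}\subseteq\cP_{s+s'}$, by operations on patterns that preserve
integrality. Adding pins enlarges the space. Finally, $\cP_s(x)$ is spanned by
the evaluations of $0/1$-valued patterns, whose entries are integers in
$[0,n^s]$.

\subsection{The marked quantum walk operator}

Let $G$ be $k$-regular with $k\ge1$. The walk space has orthonormal basis
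$\ket{u,v}$ for $u\sim v$. Put $S\ket{u,v}=\ket{v,u}$ and
$Qe_u=k^{-1/2}\sum_{v\sim u}\ket{u,v}$, so that $Q^*Q=I$ and $Q^*SQ=P$. Fix
algebraically independent numbers $\zeta_1,\zeta_2,\dots$ of modulus $1$. By
the Lindemann--Weierstrass theorem we may take $\zeta_j=\exp(i\sqrt{p_j})$,
where $p_j$ is the $j$th prime.

\begin{definition}\label{def:walk}
  For a tuple $x$ of $t$ distinct vertices, let $Z_x$ be the diagonal matrix
  with entry $\zeta_j$ at $x_j$ and $1$ elsewhere. The \emph{marked walk} and
  the \emph{marked characteristic polynomial} are
  \[
    U_{G,x}=S\bigl(Q(I+Z_x)Q^*-I\bigr),\qquad
    \chit(G,z)=\det\Bigl(zI-\bigoplus_xU_{G,x}\Bigr),
  \]
  where the direct sum runs over all such tuples.
\end{definition}

The operator $U_{G,x}$ is unitary. It applies the Grover coin everywhere, with
an extra phase $\zeta_j$ on the uniform coin state at $x_j$. For $t=0$ we
recover the polynomial $\chi_q$ of~\cite{Roldan}.

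\section{The Explicit Formula for the Marked Polynomial}
\label{sec:formula}

Put $M(z)=(z^2+1)I-2zP$, $\cR(z)=(zP-I)M(z)^{-1}$ and $\alpha_j=1-\zeta_j$. The
first identity below is the known description of the unmarked
spectrum~\cite{EHSW}.

\begin{lemma}[Determinant Formula]\label{lem:det}
  We have $\chi_q(G,z)=(z^2-1)^{nk/2-n}\det M(z)$ and
  \[
    \det(zI-U_{G,x})=\chi_q(G,z)\,
    \det\bigl(\delta_{ij}+\alpha_i\cR(z)_{x_ix_j}\bigr)_{i,j=1}^t.
  \]
\end{lemma}

\begin{proof}
  Write $zI-U_{G,x}=(zI+S)-SQ(I+Z_x)Q^*$. Here
  $\det(zI+S)=(z^2-1)^{nk/2}$ and $Q^*(zI+S)^{-1}SQ=(zP-I)/(z^2-1)$. The
  identity $\det(I-XY)=\det(I-YX)$ gives
  \[
    \det(zI-U_{G,x})=(z^2-1)^{nk/2-n}\det\bigl(M(z)+(I-Z_x)(zP-I)\bigr).
  \]
  Factor out $M(z)$, and note that $I-Z_x$ is supported on the marks.
\end{proof}

\begin{remark}\label{rem:29}
  Thus $\chi_q$ is a function of the adjacency spectrum. It takes the same
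  value on the $41$ non-isomorphic SRGs with parameters
  $(29,14,6,7)$~\cite{BvM}, which contradicts~\cite[Theorem~1.1]{Roldan}. The
  proof there assumes that every SRG of prime order is circulant.
\end{remark}

\begin{proposition}[Recovery of the Deck]\label{prop:deck}
  Let $G$ be an SRG, $G'$ a regular graph of the same order and positive
  degree, and $t\le n$. Then $\chit(G)=\chit(G')$ if and only if $G'$ is an SRG
  with the same parameters and the same $t$-deck as $G$.
\end{proposition}

\begin{proof}
  For an SRG, $\cR(z)$ is a combination of $I$, $A$ and $J$ whose coefficients
  depend only on $z$ and the parameters. So $\det(zI-U_{G,x})$ depends only on
  the parameters and the type of $x$. This proves sufficiency.

  Conversely, the coefficients of $\chit$ are rational polynomials in the
  $\alpha_j$. By algebraic independence, $\chit(G)=\chit(G')$ holds with the
  $\alpha_j$ as indeterminates. Setting them to $0$ gives
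  $\chi_q(G)=\chi_q(G')$. Hence the graphs have equal degree and spectrum, and
  so equal parameters. We may assume that $G$ is connected and $t\ge2$, since
  otherwise the decks agree already.

  Take $z=2$, so that $\cR=-\frac12I+\frac3{10}\sum_{j\ge0}(4P/5)^j$. Its
  entries at equal, adjacent and non-adjacent pairs are rationals
  $c_0,c_1,c_2$ with $c_1,c_2>0$. Also $c_1\ne c_2$, since otherwise $A$ would
  lie in the span of $I$ and $J$. The polynomial
  $F_x=\det(\delta_{ij}+\alpha_i\cR_{x_ix_j})\in\Q[\alpha_1,\dots,\alpha_t]$
  has constant term $1$ and degree at most $1$ in each variable. Its
  coefficients at $\alpha_i$ and $\alpha_i\alpha_j$ are $c_0$ and
  $c_0^2-\cR_{x_ix_j}^2$, so $F_x$ determines the type of $x$.

  A proper factorization of $F_x$ would split the variables into two sets. For
  $i,j$ in different sets the coefficient of $\alpha_i\alpha_j$ would be
  $c_0^2$, which it is not. Hence $F_x$ is irreducible. By unique
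  factorization, $\prod_xF_x$ determines the multiset of types, and thus the
  $t$-deck.
\end{proof}

\section{Recovery of a Graph from Its Deck}
\label{sec:recovery}

A deck gives only low moments of subgraph counts, and few moments do not
determine a multiset of large integers. They do determine its reduction modulo
a small prime. Moments modulo primes have been used in reconstruction
before; see Hunter~\cite{Hunter}. We combine a classical halving argument with
modulus amplification~\cite{BT}, truncated in the spirit of Sherstov's robust
polynomials~\cite{Sherstov}. A \emph{$D$-cylinder} in $\F_\ell^N$ is a set
obtained by prescribing at most $D$ coordinates.

\begin{lemma}[Halving]\label{lem:halving}
  If $\Sigma\subseteq\F_\ell^N$ and $|\Sigma|\le2^D$, then over any field the
  indicators of the $D$-cylinders span all functions on $\Sigma$.
\end{lemma}

\begin{proof}
  Take a nonzero function on $\Sigma$ and consider its support. While two or
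  more vectors remain, choose a coordinate on which they disagree and keep those
  with a least frequent value. After at most $D$ steps exactly one vector
  remains. So the function is not orthogonal to every $D$-cylinder.
\end{proof}

\begin{lemma}[Moments]\label{lem:moments}
  Let $\ell$ be prime and let $Y,Y'$ be multisets in $\Z^N$ with
  $|Y|+|Y'|\le2^D$. If every monomial of degree at most $3(\ell-1)D$ has the
  same sum over $Y$ and $Y'$, then $Y$ and $Y'$ reduce to the same multiset
  modulo $\ell$.
\end{lemma}

\begin{proof}
  Consider a $D$-cylinder, given by $y_i\equiv c_i$ for $i\in I$. Put
  $u_i=1-(y_i-c_i)^{\ell-1}$. Modulo $\ell$, this is $1$ if $y_i\equiv c_i$ and
  $0$ otherwise. Hence $\prod_{i\in I}u_i^{\ell^D}$ is the indicator of the
  cylinder modulo $\ell^{D+1}$. Repeated division by $u^2-u$ gives
  \[
    u^{\ell^D}=\sum_j(a_j+b_ju)(u^2-u)^j,\qquad a_j,b_j\in\Z.
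  \]
  Substitute this in the product and expand. As $\ell$ divides each
  $u_i^2-u_i$, we may discard the terms containing more than $D$ such factors.
  What remains has degree at most $|I|+2D\le3D$ in the $u_i$, so it has the same
  sum over $Y$ and $Y'$. Thus the numbers of elements of $Y$ and $Y'$ in the
  cylinder are congruent modulo $\ell^{D+1}$. Being at most $2^D$, they are
  equal. Lemma~\ref{lem:halving} over $\Q$ finishes the proof.
\end{proof}

Fix pins $x\in V^b$ and a prime $\ell$. Let $\overline\cP_s\subseteq\F_\ell^V$
consist of the reductions of the evaluations at $x$ of the integral patterns of
degree $s$.

\begin{proposition}[Modular Criterion]\label{prop:modular}
  Let $G$ be any graph and put $D=\lceil b\log n\rceil+1$. If
  $e_u\in\overline\cP_s$ for every $u\in V$, then $G$ is determined by its
  $t$-deck for $t=b+3(\ell-1)(3s+2)D$.
\end{proposition}

\begin{proof}
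  Choose integral patterns $F^u$ with $F^u_{G,x}\equiv e_u$. For a graph $H$ of
  order $n$ and $y\in V(H)^b$, let $c(H,y)$ be the integer vector with
  coordinates
  \[
    \one^\top\bigl(F^u_{H,y}F^{v}_{H,y}F^{w}_{H,y}\bigr)
    \quad\text{and}\quad
    \bigl(F^u_{H,y}\bigr)^{\!\top}A_HF^{v}_{H,y}\qquad(u,v,w\in V).
  \]
  Each coordinate is a sum, over at most $3s+2$ vertices, of a function of
  their type together with $y$. So for a monomial of degree at most
  $3(\ell-1)D$ in $c(H,y)$, the sum over $y$ is determined by the $t$-deck of
  $H$. If $H$ has the same $t$-deck as $G$, Lemma~\ref{lem:moments} provides $y$
  with $c(H,y)\equiv c(G,x)\pmod\ell$.

  Let $\phi_u$ be the reduction of $F^u_{H,y}$. Then
  $\one^\top(\phi_u\phi_v\phi_w)$ is $1$ if $u=v=w$ and $0$ otherwise. Pairing
  with the vectors $\phi_v^2$ shows that the $\phi_u$ form a basis of
  $\F_\ell^{V(H)}$. For $u\ne v$ the vector $\phi_u\phi_v$ is orthogonal to this
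  basis, so it vanishes. The $n$ nonzero vectors $\phi_u$ therefore have
  disjoint supports, and each is supported on a single vertex $\pi(u)$. Since
  $\phi_u^\top A_H\phi_v=A_{uv}$ in $\F_\ell$, the bijection $\pi$ is an
  isomorphism.
\end{proof}

For sparse graphs we will know the rank of $\cP_s(x)$ only over $\R$. The next
result shows that this is enough. From now on $h=n/k$. If $G$ is primitive and
$k\le(n-1)/2$, then~\eqref{eq:params} gives
\begin{equation}\label{eq:mu}
  1\le\mu\le\frac{k^2}{n-k}\le\Bigl(1+\frac2h\Bigr)\frac kh\le\frac{2k}h .
\end{equation}

\begin{proposition}[Rank Criterion]\label{prop:rank}
  Let $G$ be a primitive SRG with $k\le(n-1)/2$ and $\max(\lambda,\mu)\le0.4k$.
  If $\dim\cP_s(x)\ge0.995n$ for some polylogarithmic $s$ and $b$, then $G$ is
  determined by its $t$-deck for some polylogarithmic $t$.
\end{proposition}

\begin{proof}
  We may assume that $n$, and hence $k$, is large. The evaluations of
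  $0/1$-valued patterns contain a nonsingular square submatrix of order at least
  $0.995n$. Its determinant is at most $n^{(s+1)n}$ in absolute value. If its
  rank modulo $\ell$ is below $0.99n$, then $\ell^{\lceil n/200\rceil}$ divides
  the determinant, by the Smith normal form. At most $200(s+1)\log n$ primes can
  do so. Hence $\dim\overline\cP_s\ge0.99n$ for some polylogarithmic prime
  $\ell$.

  We use the following consequence of Lemma~\ref{lem:halving} three times. If
  $\overline\cP_j$ separates $u$ from every other vertex, then
  $e_u\in\overline\cP_{j'}$ for $j'=j(\ell-1)\lceil\log n\rceil$.

  Agreement on $\overline\cP_s$ divides $V$ into at least $0.99n$ classes. So
  the set $U$ of vertices that form a class alone has $|V\setminus U|\le0.02n$.
  For $u\in U$, the vectors $e_u$ and $Ae_u$ have polylogarithmic degree.

  Let $v\ne v'$. By~\eqref{eq:mu}, at most $\mu|V\setminus U|\le0.04k^2$ edges
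  join $N(v)$ to vertices outside $U\cup N[v]$. Among the at least $0.6k$
  vertices of $N(v)\setminus N(v')$, some $w$ meets at most $k/15$ of these
  edges. Then $w$ has at least $k-\lambda-1-k/15>0.4k$ neighbors in $U$, and no
  other vertex is adjacent to all of them. So the vectors $Ae_u$, $u\in U$,
  separate $w$ from every other vertex. Hence $Ae_w$ has polylogarithmic degree,
  and it separates $v$ from $v'$.

  All pairs are now separated, so every $e_v$ has polylogarithmic degree. Apply
  Proposition~\ref{prop:modular}.
\end{proof}

\section{Patterns of Large Rank}
\label{sec:rank}

In this section $G$ is a primitive SRG with $k\le(n-1)/2$, the order $n$ is
sufficiently large, and $K=\lceil\log^{100}n\rceil$.

\begin{proposition}[Large Rank]\label{prop:large}
  Suppose that either \textup{(a)} $\lambda>3m\mu$ and $m\ge3$, or \textup{(b)}
  $\lambda\le3m\mu$ and $h\ge K^3$. Then $G$ satisfies the hypotheses of
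  Proposition~\ref{prop:rank}.
\end{proposition}

The plan of the proof follows Novotn\'y~\cite{Nov}. Lemma~\ref{lem:progress}
is a weighted version of his progress lemma, with the same kind of proof. The
random objects in case~(a) are his, as are the ideas of marking a pair and
cutting a clique in case~(b). Signed vectors moved along restricted walks come
from~\cite{DGMN}. Those papers may select the level sets of a count, which a
pattern of small degree cannot do. We therefore give a complete argument that
uses only sums and products and controls their degrees.

\subsection{Progress by sums and products}

For a $0/1$ matrix $\Gamma$, let $\Gamma(w)$ be the support of row $w$. Write
$\psi^+$ and $\psi^-$ for the positive and negative parts of a vector, both
nonnegative.

\begin{lemma}[Progress]\label{lem:progress}
  Let $R\subseteq\Omega$, $|\Omega|\le n$, $B\ge6$ and $\eta>0$. Let
  $(g,\Gamma)$ be a random pair, where $g\colon\Omega\to\{0\}\cup[4B,\infty)$ and
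  $\Gamma$ is a symmetric $0/1$ matrix in which every nonempty $\Gamma(w)$
  contains $w$ and has at most $d$ elements. Assume that for all $w\in R$ and
  $v\ne w$,
  \begin{gather*}
    \E g(w)\ge1,\qquad\E g(w)g(v)\le B,\qquad\E g(w)^2\le B/\eta,\\
    \E\bigl|(\Gamma(w)\cap R)\setminus\{w\}\bigr|\ge d/B,\qquad
    \E|\Gamma(w)\cap\Gamma(v)|\le\eta d.
  \end{gather*}
  Let $\psi\ne0$ satisfy $\sum_{w\in R}\psi^+(w)\ge\|\psi^-\|_1/B$. Draw
  $N=B^{O(1)}\log n$ independent copies $(g_i,\Gamma_i)$. With probability at
  least $1-n^{-2}$, some product $T$ of at most $N$ of the matrices
  $\mathrm{diag}(g_i)$ and $\Gamma_i$ satisfies $\one^\top T\psi>0$.
\end{lemma}

\begin{proof}
  Put $\Psi_0=\{\psi\}$ and
  $\Psi_i=\Psi_{i-1}\cup g_i\Psi_{i-1}\cup\Gamma_i\Psi_{i-1}$. We stop when some
  vector has positive sum. Until then, let $a_w\le1$ be the maximum of
  $\varphi^+(w)/\|\varphi^-\|_1$ over nonzero $\varphi\in\Psi_i$, and put
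  $W=\sum_{w\in R}a_w\in[1/B,n]$. The $a_w$ never decrease. We show that each
  step, with conditional probability at least $B^{-O(1)}$, either stops or
  multiplies $W$ by at least $1+B^{-O(1)}$. The lemma then follows from the
  Chernoff bound.

  For $w\in R$ with $a_w>0$, scale a maximizer $\psi_w$ so that
  $\|\psi_w^-\|_1=1$ and $\psi_w(w)=a_w$. Note that $\psi_w^-(w)=0$. Put
  $\delta=12B^2\eta$. Call $w\in R$ \emph{heavy} if $a_w>\delta W$ and
  \emph{light} otherwise. Let $\beta W$ be the sum of the light weights. Primes
  denote values after a step that does not stop.

  \medskip
  \noindent\textit{Case $\beta\ge1/(32B)$.}
  Call a light $w$ with $a_w>0$ a \emph{hit} if $g(w)>0$ and
  $g^\top\psi_w^-\le2B$. Since $\E[g(w)\,g^\top\psi_w^-]\le B$, the outcomes in
  which $w$ is not a hit contribute at most $1/2$ to $\E g(w)$. So
  $Y=W^{-1}\sum_{\text{hits}}a_wg(w)$ satisfies
  \[
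    \E Y\ge\beta/2,\qquad\E Y^2\le B+\delta B/\eta\le13B^3.
  \]
  For a hit, the vector $g\psi_w$ shows that
  $a_w'\ge a_wg(w)/(2B)\ge a_w+a_wg(w)/(4B)$. Hence $W'\ge(1+Y/(4B))W$, and the
  Paley--Zygmund inequality gives the claim.

  \medskip
  \noindent\textit{Case $\beta<1/(32B)$.}
  There are fewer than $1/\delta$ heavy elements, each with $a_w>\delta/B$. A
  \emph{recipient} of a heavy $w$ is a $v\in(\Gamma(w)\cap R)\setminus\{w\}$
  that lies in $\Gamma(w')$ for no other heavy $w'$ and has
  $(\Gamma\psi_w^-)(v)\le a_w/2$. In expectation these two conditions exclude at
  most $\eta d/\delta+2\eta d/a_w\le d/(2B)$ elements. So the number $n_w$ of
  recipients has $\E n_w\ge d/(2B)$.

  Recipients are light, because $v\in\Gamma(w)$ implies $v\in\Gamma(v)$, and
  different $w$ have different recipients. The vector $\Gamma\psi_w$ shows that
  a recipient $v$ of $w$ has $a_v'\ge a_w/(2d)$. Put
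  $Y=\sum_{\text{heavy}}a_wn_w/(dW)\le1$. Then $W'\ge(1-\beta+Y/2)W$ and
  $\E Y\ge1/(4B)$. With probability at least $1/(8B)$ we have $Y\ge1/(8B)$, and
  then $W'\ge(1+1/(32B))W$.
\end{proof}

\begin{lemma}[Linear Independence]\label{lem:dominance}
  Let $V_0\subseteq V$, and let $\mathcal F$ be a random family of nonnegative
  functions on $V$. Suppose that for each $u\in V_0$ and each probability vector
  $\nu$ with $\nu(u)=0$, with probability at least $1-n^{-2}$ some
  $\phi\in\mathcal F$ has $\phi^\top(e_u-2\nu)>0$. Then there are
  $\lceil\log n\rceil+1$ outcomes of $\mathcal F$ and, for each $u\in V_0$, a
  product $\Phi_u$ of at most one function from each outcome, such that
  \[
    \Phi_u(u)>2\sum_{v\ne u}\Phi_u(v).
  \]
  In particular, the $\Phi_u$ are linearly independent.
\end{lemma}

\begin{proof}
  Start with $\Phi_u=\one$. In each round draw a fresh $\mathcal F$. Unless
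  $\Phi_u$ vanishes off $u$, take $\nu$ proportional to $\Phi_u$ off $u$ and
  multiply $\Phi_u$ by the function $\phi$ provided. This at least halves
  $\sum_{v\ne u}\Phi_u(v)/\Phi_u(u)$. The total probability of failure is at
  most $n(\lceil\log n\rceil+1)n^{-2}<1$. Independence follows from diagonal
  dominance.
\end{proof}

\subsection{The geometric case}

\begin{proof}[Proof of Proposition~\ref{prop:large}\textup{(a)}]
  Since $\lambda>\mu$, the graph is not a conference graph, so
  Theorem~\ref{thm:klmp} applies. Let $\Omega$ be the set of \emph{lines}: the
  lines of the net, or the sets of blocks through a point of the design. Lines
  are cliques of a common size $q$. Each edge is on one line and each vertex is
  on $m$ lines. The parameters of nets and block graphs give
  \[
    k=m(q-1),\quad q^2/2\le n\le q^2,\quad|\Omega|=nm/q,\quad
    \lambda+2-q\le(m-1)^2,\quad\mu\ge m(m-1).
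  \]
  Hence $\lambda>6m^2$, $q\ge\frac56(\lambda+2)$, $|\Omega|\le n$ and
  $\mu<\lambda\le0.4k$.

  Choose a vertex $y$ and a line $L_0$ uniformly at random. Let $g(L)=n/q$ if
  $y\in L$, and $g(L)=0$ otherwise. Let $\Gamma_{LL'}=1$ if $L,L'\ne L_0$ and
  $L\cap L'\cap L_0\ne\emptyset$. Then $\E g(L)=1$, $\E g(L)^2=n/q$, and
  $\E g(L)g(L')\le1$ for $L\ne L'$. A given line meets $L_0$ in exactly one
  vertex with probability $q(m-1)/|\Omega|\ge2/3$, and then its row has $m-1$
  ones. Two distinct rows overlap only if $L_0$ passes through the common vertex
  of their lines, which has probability at most $q/n$. So
  Lemma~\ref{lem:progress} applies with $R=\Omega$, $B=6$, $d=m-1$ and
  $\eta=q/n$.

  Let $\mathcal N$ be the vertex--line incidence matrix and
  $\psi=\mathcal N^\top(e_u-2\nu)$. The entries of $\psi$ on the lines through
  $u$ sum to at least $m-2$, while $\|\psi^-\|_1\le2m\le6(m-2)$. Therefore
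  Lemma~\ref{lem:dominance} applies to the functions $\mathcal NT^\top\one$,
  with $V_0=V$.

  It remains to replace the $\Phi_u$ by evaluations of patterns. For each copy
  of $(g,\Gamma)$, pin $y$ and an edge of $L_0$. Name each line that is summed
  over by one of its $q(q-1)$ ordered edges. After scaling, $\Phi_u(v)$ counts
  the $s$-tuples of vertices that satisfy a Boolean condition, with $s$
  polylogarithmic. The condition involves types and polylogarithmically many
  statements of the form ``$w_1w_2$ is an edge whose line contains $w_3$''.

  For an edge $w_1w_2$, put
  $\xi=|N[w_1]\cap N[w_2]\cap N[w_3]|/(\lambda+2)\in[0,1]$. If the statement is
  true, then $\xi\ge5/6$. If it is false, then $w_3$ has at most $m$ neighbors
  on the line, so $\xi\le(m+(m-1)^2)/\lambda\le1/6$. By Hoeffding's inequality,
  $A_{w_1w_2}\Pr[\mathrm{Bin}(j,\xi)>j/2]$ is within $e^{-j/5}$ of the truth
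  value. It lies in $[0,1]$ and can be written as a sum over $j$ further
  vertices of a function of their type with $w_1,w_2,w_3$.

  Write the Boolean condition as a multilinear polynomial in the truth values,
  and substitute these approximations. For a suitable polylogarithmic $j$, each
  $\Phi_u(v)$ changes by less than $1/n$. The original entries were integers, so
  strict diagonal dominance survives. Thus $\cP_{s'}(x)=\R^V$ for a
  polylogarithmic degree $s'$ and polylogarithmically many pins $x$.
\end{proof}

\subsection{The remaining sparse graphs}

Assume (b), and put $r=\max(2,\lambda h/k)$ and $\eta=r/h$. Then
$\lambda,\mu\le\eta k$. By~\eqref{eq:params} and~\eqref{eq:mu},
$\lambda^2\le\lambda\mu+3m\mu\theta\le4k\mu\le8k^2/h$. Each of $\theta$ and $m$
is at most $\sqrt k+\eta k$, and $k\ge h/2$. Hence
\begin{equation}\label{eq:eta}
  r^2\le8h,\qquad r\eta\le8,\qquad\omega:=\max(\theta,m)/k\le5/\sqrt h .
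\end{equation}

A random $f\ge0$ has \emph{profile} $(a,b,c)$ if $\E f(u)f(v)$ is at most $an$,
$bh$ or $c$ according as $u$ and $v$ are equal, adjacent or neither. In these
three cases the entries of $nP^2$ are at most $h$, $r$ and $1+2/h$. So the
entries of $nP^3$ are at most $r$ on the diagonal and at most
$h/k+\eta r+2\le12$ elsewhere. From $\E ff^\top\le anI+bnP+cJ$, entrywise, we
get
\begin{equation}\label{eq:smooth}
  \E\,(Pf)(u)(Pf)(v)\le
  \begin{cases}
    ah+br+c,&u=v,\\
    ar+12b+c,&u\sim v,\\
    2a+12b+c,&\text{otherwise.}
  \end{cases}
\end{equation}

\begin{definition}
  A \emph{sample} of size $\sigma\in[1,n]$ and slack $B\ge1$ is a random function
  $f\ge0$ such that
  \begin{enumerate}[(1)]
    \item every outcome lies in some $\cP_s(x)$, with polylogarithmic degree and
      polylogarithmically many pins;
    \item $\E\avg f\ge1/B$, and every nonzero value of $f$ is at least
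      $n/\sigma$;
    \item $f$ has profile $(B/\sigma,B,B)$.
  \end{enumerate}
\end{definition}

The model is $n\one_X/|X|$ for a well-spread random set $X$ of about $\sigma$
vertices. The \emph{trivial sample} $ne_y$, with $y$ uniform, has size and
slack $1$. Since $f\le\sigma f^2/n$, every sample has $\E f(u)\le B$. It follows
that the average of $L$ independent copies is a sample of size $L\sigma$ and
slack $2B^2$, provided $L$ is polylogarithmic and $L\sigma\le n$.

\begin{lemma}[Existence of Samples]\label{lem:sample}
  There is a sample of size between $r$ and $h/K$ with slack at most
  $\log^{15}n$.
\end{lemma}

\begin{proof}
  Call a sample \emph{good} if its size lies in $[r/K^{10},h/K]$ and its slack
  is $O(\log^7n)$. Since $2r\le h/K$, averaging turns a good sample into the one
  required. If $r\le K^{10}$, the trivial sample is good. So assume
  $r>K^{10}$; then $\eta=\lambda/k$.

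  Let $j_0$ be least such that $\rho:=n/h^{j_0}\le h/K$. Then
  $2\le j_0\le\log n$ and $\rho>1/K$. Put $\kappa=r^{j_0}/h$. For uniform $y$,
  call $hAe_y$ a \emph{random neighborhood}. It has mean $\one$ and second
  moment matrix $nP^2$.

  \medskip
  \noindent\textbf{Growth.}
  \emph{If $\rho<r/K$, then a sample $f$ of size $\sigma\in[\kappa,r]$ and slack
  $B$ yields a sample of size in $[r/K,h/K]$ and slack $O(B)$.}

  Put $L=\lceil2/\rho\rceil\le2K$ and $\tau=L\rho\in[2,r/K]$. Let $\gamma$ be the
  product of $j_0-2$ random neighborhoods and the average of $L$ more, all
  independent of each other and of $f$. Then $\E\gamma=\one$, and the nonzero
  values of $\gamma$ are at least $h^{j_0-1}/L=k/\tau$. With $\epsilon=1/K$, its
  second moments at equal, adjacent and other pairs are at most
  $(1+\epsilon)k/\tau$, $r^{j_0-1}$ and $1+\epsilon$.

  While $\sigma<r/K$, replace $f$ by $\gamma\,Pf$, with a fresh $\gamma$, and
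  replace $\sigma$ by $\tau\sigma$. This preserves condition (2). Write the
  profile as $(\alpha/\sigma,b,c)$. By~\eqref{eq:eta}, \eqref{eq:smooth} and
  $\sigma\le r$, the new profile may be taken with
  \[
    \alpha'=(1+\epsilon)(\alpha+8b+\epsilon c),\quad
    b'=\frac\kappa\sigma(\alpha+12b+c),\quad
    c'=(1+\epsilon)\Bigl(\frac{2\alpha}\sigma+12b+c\Bigr).
  \]
  After $i$ steps $\sigma\ge2^i\max(1,\kappa)$, so the next step multiplies
  $\alpha+20b+c$ by at most $(1+\epsilon)(1+\epsilon+22\cdot2^{-i})$. There are at
  most $\log n$ steps, and the product of these factors is bounded. Each step
  adds $1$ to the degree and at most $j_0+2K$ pins. If any step is made, the
  final size is below $\tau r/K\le8h/K^2$. This proves the claim.

  \medskip
  \noindent\textbf{Case 1: $\kappa\le100$.}
  If $\rho\ge r/K$, the product of $j_0$ independent random neighborhoods is a
  sample of size $\rho$ and slack $100$. Otherwise apply growth to the average
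  of $100$ trivial samples.

  \medskip
  From now on $\kappa>100$, so $j_0\ge3$ by~\eqref{eq:eta}. This gives
  $k/h>h/K$. Also $\theta\ge\lambda-\mu\ge\lambda/2$, so $m\le2h/r$. In summary,
  \begin{equation}\label{eq:sizes}
    100m\le h/K<k/h=\lambda/r,\qquad\mu/\lambda\le(1+2/h)/r.
  \end{equation}
  Call a maximal clique \emph{grand} if it has at least $3\lambda/4$ vertices. A
  vertex outside a maximal clique has at most $\mu$ neighbors in it. Two grand
  cliques through one edge would share at least $\lambda/2-2>\mu$ vertices, so
  each edge lies in at most one. Each grand clique is the intersection of the
  closed neighborhoods of $O(\log n)$ of its vertices, as a random choice shows.
  We will use the Cauchy--Schwarz inequality for the positive semidefinite form
  $A+mI$. Put $j_1=\lceil300\ln n\rceil$.

  \medskip
  \noindent\textbf{Case 2: at least half of the edges lie in no grand clique.}
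  Choose a uniform ordered edge, and let $\Lambda$ be its set of common
  neighbors. Choose $y_1,y_2,\dots$ independently and uniformly in $\Lambda$, and
  put $X_j=N(y_1)\cap\dots\cap N(y_j)$. A given tuple $(y_1,\dots,y_j)$ occurs
  with probability $e(X_j)/(nk\lambda^j)$.

  The set $T=\{v:|N(v)\cap\Lambda|\ge0.99\lambda\}$ is a clique, because
  $0.98\lambda>\mu$. Suppose $|T|\ge100m$. Cauchy--Schwarz for $\one_T$ and
  $\one_\Lambda$ gives $(0.99\lambda)^2\le1.01\,(e(\Lambda)+m\lambda)$, so
  $e(\Lambda)\ge0.96\lambda^2$. Then at least $0.9\lambda$ vertices of $\Lambda$
  have at least $0.6\lambda$ neighbors in $\Lambda$. These are pairwise adjacent,
  so the edge lies in a grand clique. Moreover $X_{j_1}\subseteq T$ with
  probability $1-o(1)$. Hence $|X_{j_1}|\le h/K$ with probability at least
  $1/2-o(1)$.

  Three estimates show that the sets do not shrink too quickly.
  \begin{enumerate}[(i)]
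    \item Summing $|X_{j_0}|$ over all tuples gives $nk^{j_0}$, and
      $k\eta^{j_0}=\rho\kappa$. Since $e(X)\le|X|^2$, we get
      $\Pr[\,|X_{j_0}|\le\rho\kappa/K\,]\le1/K$.
    \item Call $X_j$ \emph{sparse} if it has fewer edges than non-edges. This has
      probability at most $n^2\mu^j/(nk\lambda^j)=h(\mu/\lambda)^j$. The sum over
      $j\ge j_0$ is at most $2/\kappa<1/50$.
    \item Condition on $y_1,\dots,y_j$, and suppose $X=X_j$ is not sparse and
      $|X|>h/K$. Then $y_{j+1}=y$ with probability
      $e(X\cap N(y))/(\lambda e(X))$, and $e(X)\ge|X|^2/4$. So
      \[
        \Pr\bigl[\,|X_{j+1}|\le r/K^2\,\bigr]
        \le\frac r{K^2}\cdot\frac{k|X|}{\lambda e(X)}\le\frac4K .
      \]
  \end{enumerate}
  Consider the first $j\ge j_0$ with $|X_j|\le h/K$. With probability at least
  $1/3$ it is at most $j_1$ and $|X_j|>\min(\rho\kappa/K,r/K^2)$. By pigeonhole we
  can fix $j\in[j_0,j_1]$ and $\sigma$ with
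  \[
    \min(\rho\kappa/K,\;r/K^2)<\sigma\le h/K
  \]
  such that $\sigma/2<|X_j|\le\sigma$ with probability $\Omega(1/\log^2n)$.

  Let $f=n\one_{X_j}/|X_j|$ on this event and $f=0$ otherwise. For $u\ne v$,
  \[
    \E f(u)f(v)\le h\bigl(|N(u)\cap N(v)|/\lambda\bigr)^j,
  \]
  which is at most $h$ for adjacent pairs and at most $1$ for the others. As
  $|X_j|\ge2$, we have $f(u)^2\le(4/\sigma)\sum_{v\ne u}f(u)f(v)$, so
  $\E f(u)^2\le8n/\sigma$. Thus $f$ is a sample of size $\sigma$ and slack
  $O(\log^2n)$.

  If $\sigma\ge r/K^2$, it is good. Otherwise $\rho\kappa<K\sigma$, so
  $\rho<r/K$ and $\kappa<K^2\sigma<r$. Average $K^2$ copies and apply growth.

  \medskip
  \noindent\textbf{Case 3: at least half of the edges lie in grand cliques.}
  We first show that $\lambda^2\le4n$; compare~\cite{BW}. Let there be $N_0$ grand
  cliques, with sizes summing to $N_1$. Then $N_1\ge3\lambda N_0/4$ and
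  $N_1\ge nk/(2\lambda+2)\ge2n$. Counting intersecting pairs of cliques gives
  $N_0^2\ge N_1^2/n-N_1\ge N_1^2/(2n)$, and the bound follows.

  Choose a uniform ordered edge, and let $C$ be its grand clique, if it has one.
  Any two vertices of $C$ have exactly $\lambda'=\lambda+2-|C|$ common neighbors
  outside $C$. By pigeonhole, fix $r'$ such that the event $\mathcal E$ that $C$
  exists and that $r'$ is the least power of two with $r'\ge\max(1,\lambda'h/k)$
  has probability $\Omega(1/\log n)$.

  \emph{There is a sample of size in $[r'/K^2,h/K]$ and slack $O(\log^3n)$.} If
  $r'=1$, take the trivial sample. Otherwise, on $\mathcal E$ we have
  $\lambda'>r'k/(2h)\ge m$. Let $\Lambda'$ be the set of common neighbors of the
  edge outside $C$. Choose $y_1,y_2,\dots$ independently and uniformly in
  $\Lambda'$, and put $X_j=C\cap N(y_1)\cap\dots\cap N(y_j)$. Given
  $C,y_1,\dots,y_j$, the edge is uniform among the ordered pairs of distinct
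  vertices of $X_j$.

  Let $T=\{v\in C:|N(v)\cap\Lambda'|\ge\lambda'/2\}$ and
  $\varphi=\one_T/|T|-\one_C/|C|$. Then
  \[
    \varphi^\top(A+mI)\varphi\le\frac m{|T|},\qquad
    \varphi^\top(A+mI)\one_{\Lambda'}\ge\frac{\lambda'}2-\frac{\lambda'\mu}{|C|}
    \ge\frac{\lambda'}4,
  \]
  and $\one_{\Lambda'}^\top(A+mI)\one_{\Lambda'}\le2\lambda'^2$. So
  $|T|\le32m\le h/K$. With probability $1-o(1)$ we have $X_{j_1}\subseteq T$,
  whereas $|X_0|>h/K$. As in (iii), if $|X_j|>h/K$, then $|X_{j+1}|\le r'/K^2$ has
  conditional probability at most
  $(r'/K^2)\,k/(\lambda'(|X_j|-1))\le4/K$.

  So we can fix $j\le j_1$ and $\sigma\in[r'/K^2,h/K]$ such that, with probability
  $\Omega(1/\log^3n)$, the event $\mathcal E$ holds and $\sigma/2<|X_j|\le\sigma$.
  Define $f$ as in Case~2. The uniformity of the edge in $X_j$ gives
  $\E f(u)f(v)\le hA_{uv}$ for $u\ne v$. The diagonal is bounded as before, and
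  the claim follows.

  If $\sigma\ge r/K^4$, this sample is good. Otherwise average $K^2$ copies, to
  get a sample $f$ of size $\sigma\in[r',r/K^2]$ and slack $B=O(\log^6n)$. Draw a
  new edge and clique $C$ independently of $f$. Put $f_C=n\one_C/|C|$ on
  $\mathcal E$ and $f_C=0$ otherwise, and define
  \[
    f'=f_C\cdot P\bigl(f\one_{V\setminus C}\bigr),\qquad
    \sigma'=(\lambda+2)\sigma/h .
  \]
  The nonzero values of $f'$ are at least $n/\sigma'$. By~\eqref{eq:sizes},
  $\sigma'\ge\lambda/h\ge r/K$. By $\lambda^2\le4n$, we have
  $\sigma'\le5\sigma/\eta\le h/K$.

  Since edges lie in at most one grand clique, $\E f_C(u)\le1$,
  $\E f_C(u)^2\le2n/\lambda$, and $\E f_C(u)f_C(v)\le hA_{uv}$ for $u\ne v$. Given
  $C$, bound the second moments of $P(f\one_{V\setminus C})$ as
  in~\eqref{eq:smooth}. On the diagonal they are at most $10Bh/\sigma$. Two
  distinct vertices of $C$ have only $\lambda'\le r'k/h$ common neighbors outside
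  $C$, so for them the bound is $Br'/\sigma+13B\le14B$. Hence $f'$ has profile
  $(O(B)/\sigma',14B,0)$. Finally, $P$ has norm $\omega$ on $\one^\perp$, and
  deleting $C$ lowers the mean by at most $2\eta B$. So
  \[
    \E\avg{f'}\ge\Pr(\mathcal E)/B-\omega B-2\eta B=\Omega\bigl(1/(B\log n)\bigr).
  \]
  Thus $f'$ is good.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:large}\textup{(b)}]
  We have $\max(\lambda,\mu)\le\eta k\le0.4k$. Take $f$ from
  Lemma~\ref{lem:sample}, with $B=\log^{15}n$, and put $g=2B\,Pf$ and
  $\Gamma=A+I$. The nonzero values of $g$ are at least $2BK$.
  By~\eqref{eq:smooth}, $\E g(u)g(v)\le60B^3$ for $u\ne v$, and
  $\E g(u)^2\le40B^3/\eta$.

  The vector $\E g$ has mean at least $2$ and variance at most $4B^4\omega^2$. So
  $U_0=\{u:\E g(u)<1\}$ has at most $n/400$ elements. Enlarge $U_0$ by repeatedly
  adding a vertex that has at least $k/2$ neighbors in the current set $U$. If
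  $U$ reached size $2|U_0|>0$, we would have $e(U)\ge k|U|/2$. This contradicts the
  eigenvalue bound $e(U)\le(|U|/n+\omega)k|U|$. Hence the final set has
  $|U|\le n/200$, and each vertex of $R=V\setminus U$ has more than $k/2$
  neighbors in $R$.

  Lemma~\ref{lem:progress} now applies with $\Omega=V$ and $d=k+1$, with $120B^3$
  in place of $B$ and $3\eta$ in place of $\eta$, to $\psi=e_u-2\nu$ for $u\in R$.
  Apply Lemma~\ref{lem:dominance} to the functions $T^\top\one$, with $V_0=R$. It
  gives $|R|\ge0.995n$ independent vectors. Each is built from polylogarithmically
  many copies of $g$ and $A+I$, so all lie in one space $\cP_s(x)$ with
  polylogarithmic degree and number of pins.
\end{proof}

\section{Proof of the Main Theorem}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Isomorphic graphs have the same $\chit$. By Proposition~\ref{prop:deck}, it
  remains to show that the $t$-deck determines $G$. This property is preserved by
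  complementation, so assume $k\le(n-1)/2$. In (i) and (iii), enlarging $C$ makes
  $t\ge n$ for bounded $n$, so there we may assume that $n$ is large.

  \medskip
  \noindent\textit{Step 1 (Graphs determined by their parameters).}
  The $4$-deck gives the first two moments of the degrees, and of the numbers of
  common neighbors of adjacent and of non-adjacent pairs. So it recognizes strong
  regularity and the parameters. This settles the imprimitive graphs and the large
  triangular and square lattice graphs.

  \medskip
  \noindent\textit{Step 2 (Prime order).}
  Let $n=p$ be prime, so that $G$ is a conference graph. For $p=5$ we have $t\ge n$,
  so let $p\ge13$. For $u\ne v$, the pairs $(y,u)$ and $(y,v)$ have different types
  for exactly $(p+3)/2$ vertices $y$. Take $b=\lfloor2\log p\rfloor$ random pins.
  Since $\binom p22^{-b}<1$, some choice $x$ gives all tuples $(x,u)$ different
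  types. Then each $e_u$ is the evaluation of a $0/1$-valued pattern of degree $0$.
  Proposition~\ref{prop:modular} with $\ell=2$ and $s=0$ determines $G$ from the
  deck of order
  \[
    b+6D\le12\log^2p+2\log p+12\le14\log^2p .
  \]
  This proves (ii).

  \medskip
  \noindent\textit{Step 3 (The bound in terms of the degree).}
  We use Babai's distinguishing-set argument~\cite{Babai}. Let $G$ be primitive.
  The distance $|N(u)\triangle N(v)|$ takes one value on edges and one on non-edges.
  Each value is at most twice the other, since $G$ and its complement have diameter
  $2$. The average over distinct pairs is $2k(n-k)/(n-1)\ge k$, so both values are
  at least $k/2$. Hence some $b=\lceil4h\ln n\rceil$ pins separate all pairs. As in
  Step~2, the deck of order $b+6D=O(h\log^2n)$ determines $G$. This proves (iii).

  \medskip
  \noindent\textit{Step 4 (Arbitrary parameters).}
  If $h<K^3$, then (i) follows from (iii). If $\lambda>3m\mu$ and $m=2$, then $G$ is
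  a triangular or square lattice graph by Theorem~\ref{thm:klmp}, and Step~1
  applies. In all remaining cases Propositions~\ref{prop:large}
  and~\ref{prop:rank} give (i).
\end{proof}

\section{Sharpness}
\label{sec:lower}

Our graphs are instances of the Wallis--Fon-Der-Flaass construction~\cite{FDF}.
Translations within its fibers were used for Weisfeiler--Leman lower bounds
in~\cite{DGMN}. Here we arrange for them to randomize any $\Omega(d^2)$ local
switches at once.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
  Put $t=\lfloor d^2/60\rfloor$ and $N=6d^2$. Let $\mathcal A$ be the space of
  alternating $d\times d$ matrices over $\F_2$.

  \medskip
  \noindent\textit{Step 1 (Independent functionals).}
  Choose $i_a,w_a\in\F_2^d$ independently and uniformly for $1\le a\le N$, and put
  $c_a(M)=w_a^\top Mi_a$ for $M\in\mathcal A$. At most $2^{d^2/4}$ matrices have rank
  at most $d/8$. So a given set of $j$ of these functionals sums to zero with
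  probability
  \[
    \E_{M\in\mathcal A}\,2^{-j\operatorname{rank}M}\le2^{-jd/8}+2^{-d^2/5}.
  \]
  The sum over all nonempty sets of size at most $t$ is at most
  \[
    (1+2^{-d/8})^N-1+2^{-d^2/5}(360e)^{d^2/60}=o(1).
  \]
  We can therefore fix a choice in which the $i_a$ are distinct and any $t$ of the
  $c_a$ are linearly independent. As $c_a\ne0$, the vectors $0,i_a,w_a$ are distinct.

  \medskip
  \noindent\textit{Step 2 (The graphs).}
  For $\varepsilon\in\F_2^N$ and $i,j,u\in\F_2^d$, put
  \[
    H^i_j(u)=(-1)^{(i+j)\cdot u}\times
    \begin{cases}
      (-1)^{w_a\cdot u+\varepsilon_a},&i=i_a\text{ and }j\in\{0,w_a\},\\
      1,&\text{otherwise.}
    \end{cases}
  \]
  For each $i$, the matrix $(H^i_j(u))_{j,u}$ is a character table, with at most two
  rows exchanged and possibly negated. It is thus a Hadamard matrix, and its row
  $j=i$ is all ones. Define $H_{(i,u),(j,v)}=H^i_j(u)H^j_i(v)$. This matrix is
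  symmetric with diagonal $1$, and orthogonality gives $H^2=nI$ and
  $H\one=\sqrt n\,\one$. So $(J-H)/2$ is the adjacency matrix of an SRG
  $G_\varepsilon$ with $k=(n-\sqrt n)/2$ and $\lambda=\mu=(n-2\sqrt n)/4$.

  \medskip
  \noindent\textit{Step 3 (Equal decks).}
  For $M\in\mathcal A$ we have $(i+j)^\top M(i+j)=0$. So $(i,u)\mapsto(i,u+Mi)$ is an
  isomorphism from $G_{\varepsilon+c(M)}$ to $G_\varepsilon$, where
  $c=(c_1,\dots,c_N)$. The subgraph induced on a fixed set of at most $t$ vertices
  depends on at most $t$ coordinates of $\varepsilon$. For uniform $M$, these
  coordinates of $\varepsilon+c(M)$ are uniform. Averaging over $M$ shows that the
  decks of order at most $t$ do not depend on $\varepsilon$. By
  Proposition~\ref{prop:deck}, neither do the marked polynomials.

  \medskip
  \noindent\textit{Step 4 (Many isomorphism classes).}
  Choose an affine basis $j_0,\dots,j_d$ of $\F_2^d$ that avoids $0$ and all $i_a$
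  and $w_a$. Pin the $2d+1$ vertices $(j_0,0),\dots,(j_d,0)$ and
  $(j_0,e_1),\dots,(j_0,e_d)$. A vertex $(i,u)$ is adjacent to a pin $(j,v)$ exactly
  when $(i+j)\cdot(u+v)=1$. These adjacencies do not depend on $\varepsilon$, and
  they determine first $i$ and then $u$.

  Fix $\varepsilon$. The images of the pins therefore determine any isomorphism
  $G_{\varepsilon'}\to G_\varepsilon$ as a map of vertices, without knowledge of
  $\varepsilon'$. That map in turn determines $\varepsilon'$, since $\varepsilon'_a$
  is the adjacency of $(i_a,0)$ and $(0,0)$. So each isomorphism class contains at
  most $n^{2d+1}\le2^{5d^2}$ of the $2^{6d^2}$ graphs.
\end{proof}

\section{Concluding Remarks}
\label{sec:conclusion}

Without marks, the spectrum of the Grover walk on an SRG sees only the parameters.
With $t$ marks it sees the $t$-vertex induced subgraphs, and for polylogarithmic $t$
these determine the graph. Neither primality nor transitivity is needed. The result
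concerns the distinguishing power of an exact invariant. The polynomial has
quasipolynomial degree and uses transcendental phases, so it yields no faster
isomorphism test than those of~\cite{Nov,DGMN} or the $n^{O(\log\log n)}$ algorithm
proposed in~\cite{DGMN2}. In particular, the polynomial-time claim of~\cite{Roldan}
is not restored.

Two quantitative questions remain. Our exponent $C$ is large and has not been
optimized; Theorem~\ref{thm:lower} shows that it is at least $2$, and we do not know
whether $O(\log^2n)$ marks suffice for every SRG. In prime order our only lower bound
is that three marks fail at $p=29$, because the parameters fix the $3$-deck. It is
open whether a bounded number of marks is enough for all primes.

\end{document}
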